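\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimal Total Variation and Stability Estimates\\ for General Scalar Balance Laws}
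\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the scalar balance law $\pt_tu+\Div f(t,x,u)=F(t,x,u)$ in $\R^N$, with no smoothness assumption in $(t,x)$. We determine all the coefficients $\kappa,b$ for which its entropy solutions satisfy $\frac{d}{dt}\tv(u)\le\kappa\tv(u)+b$. This happens if and only if a pair of linear inequalities has a solution. The $L^1$ estimates on the dependence on $f$ and $F$ are classified in the same way. In particular, all dimensional constants are removed from the bounds of Colombo--Mercier--Rosini and of L\'ecureux-Mercier, and the best growth rates are identified.

\smallskip
\noindent\textit{Mathematics Subject Classification:} 35L65.
\end{abstract}

\section{Introduction}

By Kru\v zkov's theorem~\cite{Kru}, the Cauchy problem
\begin{equation}\label{eq:u}
\begin{cases}
\pt_tu+\Div f(t,x,u)=F(t,x,u) & (t,x)\in\,]s,T[\,\times\R^N\\
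u(s,x)=u_o(x) & x\in\R^N
\end{cases}
\end{equation}
has a unique entropy solution when the flux $f$ and the source $F$ are regular enough. To measure how $u$ depends on $f$ and $F$, one needs a bound on its total variation. Set
\[
S=F-\dv f .
\]
For $f\in C^2$, $F\in C^1$ and $s=0$, under suitable boundedness assumptions, Colombo, Mercier and Rosini~\cite[Theorem~2.5]{CMR} proved that
\begin{gather}\label{eq:CMR}
\tv(u(T))\le e^{\kappa_oT}\tv(u_o)+NW_N\int_0^Te^{\kappa_o(T-t)}\int_{\R^N}\|\nabla S(t,x,\cdot)\|_{L^\infty}\,dx\,dt,\\
\kappa_o=NW_N\big((2N+1)\|\nabla\pt_uf\|_{L^\infty}+\|\pt_uF\|_{L^\infty}\big),\qquad W_N=\int_0^{\pi/2}\cos^N\theta\,d\theta.\notag
\end{gather}
From this they derived an $L^1$ stability estimate~\cite[Theorem~2.6]{CMR}. L\'ecureux-Mercier~\cite{LM} removed $NW_N\sim\sqrt{\pi N/2}$ from $\kappa_o$, improved the exponent in the stability estimate, dispensed with time derivatives, and restricted the norms to the range and the support of the solution. She remarked that the factor $NW_N$ in front of the integral did not seem removable in general. These are the best explicit general bounds that we know of.

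Here we determine all the estimates of this form. Theorem~\ref{thm:tv} gives a necessary and sufficient condition on $(f,F,\kappa,b)$ for the bound $\frac{d}{dt}\tv(u)\le\kappa\tv(u)+b$, and Theorem~\ref{thm:stab} does the same for the stability estimate. As a first consequence, \eqref{eq:CMR} holds with $1$ in place of $NW_N$ and with
\[
\sup_{t,x,u}\ \max_{|\xi|=1}\big(\pt_uF-\xi\cdot(\nabla\pt_uf)\xi\big)
\]
in place of $\kappa_o$, and no smaller rate is valid from every initial time. The criterion also covers equations for which $\kappa_o$, or the integral in~\eqref{eq:CMR}, is infinite. We do not try to characterize the equations that preserve $\BV$ without obeying any such estimate, nor do we pursue the localization to the support made in~\cite{LM}.

For $f=f(u)$ and $F=0$, the dependence on the flux was studied in~\cite{Luc,BP}. Fluxes depending on $x$ appear in~\cite{KR,CK}, where a $\BV$ bound is assumed. On closed manifolds and for regular fluxes, Lengeler and M\"uller~\cite{LeMu} obtained total variation bounds by vanishing viscosity. They showed that the variation diminishes essentially only for families of Killing fields, which is the closest earlier converse known to us.

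Several of our tools are known. Differentiating the viscous equation is classical, and for smooth coefficients this computation already leads to the explicit bound above. The doubling of variables comes from~\cite{Kru,BP,CMR}. That a radial kernel sees only the symmetric gradient in the commutator of DiPerna and Lions~\cite{DL} was observed in~\cite{CP}. The lifting to subgraphs and the use of dual vector fields come from the calibration method~\cite{ABD,BF}. What we add are the two characterizations and their validity for rough coefficients.

The results are stated in Section~\ref{sec:main}, applied to specific equations in Section~\ref{sec:appl}, and proved in Sections~\ref{sec:tv} and~\ref{sec:stab}.

\section{Notation and Main Results}\label{sec:main}

Let $N\ge1$, $\R_+=\,]0,+\infty[$ and $\Omega=\R_+\times\R^N\times\R$. The operators $\dv$ and $\nabla$ act on the explicit dependence on $x$, while $\Div$ is the total divergence. The total variation $\tv$ refers to the Euclidean norm, and $\BV$ is the set of $L^1_\loc(\R^N)$ functions for which it is finite, see~\cite{AFP}. The symmetric part of a matrix $A$ is $\sym A$.

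Throughout, $J$ is a compact interval with nonempty interior $J^\circ$, and $\Omega_J=\R_+\times\R^N\times J^\circ$. We write $\cL=L^1_\loc([0,+\infty[)$ and $E_\kappa(s,t)=\exp\int_s^t\kappa$ for $\kappa\in\cL$. The letter $m$ denotes a nonnegative element of $\cL$, which may change from line to line. For an open interval $I$, $\cW(I)$ is the set of smooth maps $w\colon\R^N\to I$ with compactly supported gradient.

Our only standing assumption is the following one, in which derivatives are distributional.
\begin{itemize}
\item[\textbf{(H)}] $f$, $F$ and $S=F-\dv f$ are locally integrable functions. For every compact interval $J$ there is $m\in\cL$ such that
\[
|\pt_uf|+|\pt_uF|+|S|+|\pt_uS|\le m(t)\quad\text{a.e. in }\Omega_J .
\]
\end{itemize}
It follows from the hypotheses of the total variation theorems in~\cite{CMR,LM}. We use representatives that are locally Lipschitz in $u$. Subtracting $f(t,x,0)$ from $f$ and its divergence from $F$ changes nothing below, so we assume $f(t,x,0)=0$. Then $f$, $F$ and $\dv f$ are also bounded on $\Omega_J$ by some $m(t)$.

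\begin{definition}
A \emph{weak solution} to~\eqref{eq:u} is a bounded distributional solution such that $u(t)\to u_o$ in $L^1_\loc$ as $t\downarrow s$ outside a null set. It is an \emph{entropy solution} if, for all $k\in\R$,
\begin{equation}\label{eq:entropy}
\pt_t|u-k|+\Div\big[\sign(u-k)(f(t,x,u)-f(t,x,k))\big]\le\sign(u-k)\big(F(t,x,u)-\dv f(t,x,k)\big)
\end{equation}
in the sense of distributions. We always take the representative that is weakly$^*$ continuous in time.
\end{definition}

Both criteria involve an auxiliary vector field with nonnegative divergence and with flux at infinity at most $b$.

\begin{definition}
Let $b\in\cL$ be nonnegative. The set $\cV(b)$ consists of the locally integrable fields $V\colon\Omega_J\to\R^N$ such that $|\pt_uV|\le m(t)$ for some $m\in\cL$, $\dv V$ is a nonnegative measure, and
\begin{equation}\label{eq:flux}
\int_{\R^N}\dv V\,dx\le b(t)\quad\text{if }N\ge2,\qquad\qquad 0\le V\le b(t)\quad\text{if }N=1 .
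\end{equation}
The first inequality is understood between measures in $(t,u)$.
\end{definition}

\subsection{The Total Variation Estimate}

The estimate to be characterized is
\begin{equation}\label{eq:TV}
\tv(u(t))\le E_\kappa(s,t)\tv(u_o)+\int_s^tE_\kappa(\tau,t)\,b(\tau)\,d\tau\qquad\text{for all }t\in[s,T].
\end{equation}

\begin{theorem}\label{thm:tv}
Let \textbf{(H)} hold and let $\kappa,b\in\cL$, with $b\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $s\ge0$ and $u_o\in\cW(J^\circ)$, problem~\eqref{eq:u} has, for some $T>s$, a weak solution satisfying~\eqref{eq:TV}.
\item[(ii)] There is $V\in\cV(b)$ such that, in $\mathcal D'(\Omega_J)$ and for every unit vector $\xi$,
\begin{equation}\label{eq:V}
\xi\cdot\nabla S\le\dv V,\qquad\quad \pt_uF-\xi\cdot(\nabla\pt_uf)\xi+\xi\cdot\pt_uV\le\kappa(t).
\end{equation}
\item[(iii)] For all $0\le s<T$ and $u_o\in\BV$, problem~\eqref{eq:u} has at most one entropy solution with values in $J$. This solution belongs to $C([s,T];L^1_\loc)$ and satisfies~\eqref{eq:TV}. It exists for $T$ close to $s$ if $u_o$ takes its values in a compact subset of $J^\circ$.
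\end{itemize}
\end{theorem}

In~\eqref{eq:V}, $\dv V$ dominates the variation created by the source at each level $u$. This majorant may change from one level to another, and the cost of the change is charged to the growth rate. Bounds like~\eqref{eq:CMR} correspond to fields $V$ independent of $u$. To make them explicit, set, whenever $\sym\nabla\pt_uf$, respectively $\nabla S$, is a function,
\begin{gather*}
\Lambda(t,x,u)=\max_{|\xi|=1}\big(\pt_uF-\xi\cdot(\nabla\pt_uf)\xi\big),\qquad
\kappa_*(t)=\esssup_{\R^N\times J}\Lambda(t,\cdot,\cdot),\\
b_*(t)=\int_{\R^N}\|\nabla S(t,x,\cdot)\|_{L^\infty(J)}\,dx .
\end{gather*}

\begin{corollary}\label{cor}
Let \textbf{(H)} hold.
\begin{enumerate}
\item Conditions (i)--(iii) imply $|\sym\nabla\pt_uf|\le m(t)$, $\kappa\ge\kappa_*$ and $\tv(S(t,\cdot,u))\le b(t)$, almost everywhere.
\item Let $|\sym\nabla\pt_uf|\le m(t)$ on $\Omega_J$. Let $\beta_t$ be a measurable family of measures with $|\nabla S(t,\cdot,u)|\le\beta_t$ for $u\in J$ and $\beta_t(\R^N)\le b(t)$. Then (i)--(iii) hold with $\kappa=\kappa_*$. In particular, they hold for $(\kappa_*,b_*)$ if $b_*\in\cL$.
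\item If $\nabla S$ is a function and $\Lambda=\kappa(t)$ a.e. in $\Omega_J$, then (i)--(iii) imply $b\ge b_*$.
\end{enumerate}
\end{corollary}

Under the assumptions of~\cite{CMR,LM}, the best rate is therefore exactly $\kappa_*$, for every single equation. It is at most $\|\nabla\pt_uf\|_{L^\infty}+\|\pt_uF\|_{L^\infty}$, in operator norm, and it may be negative. Taking $\kappa=b=0$, we also see that the total variation is nonincreasing for all data if and only if $\nabla S=0$ and $\sym\nabla\pt_uf\ge\pt_uF\,\mathrm{Id}$.

\subsection{Dependence on the Flux and on the Source}

We now compare~\eqref{eq:u} with
\begin{equation}\label{eq:v}
\pt_tv+\Div g(t,x,v)=G(t,x,v),\qquad v(s,x)=v_o(x).
\end{equation}
Let $H=F-\dv(f-g)$. For $\gamma\in\cL$ and $u\in J$, define
\[
\Phi_\gamma(t,x,u)=\max\Big\{\sigma\big(H(t,x,u)-G(t,x,v)\big)-\gamma(t)|u-v|\ \colon\ v\in J,\ \sigma=\pm1,\ \sigma(u-v)\ge0\Big\}.
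\]
This function is nonnegative, and it is Lipschitz in $u$ with a constant in $\cL$. Let $L_*(t)$ and $M(t)$ be the norms of $\pt_u(f-g)(t)$ and $\pt_ug(t)$ in $L^\infty(\R^N\times J)$. Given $x_o\in\R^N$ and $R>0$, let $B_t$ be the ball with center $x_o$ and radius $R+\int_t^TM$. The estimate to be characterized is
\begin{equation}\label{eq:ST}
\|u(t)-v(t)\|_{L^1}\le E_\gamma(s,t)\|u_o-v_o\|_{L^1}+\int_s^tE_\gamma(\tau,t)\big(L(\tau)\tv(u(\tau))+c(\tau)\big)\,d\tau
\end{equation}
for all $t\in[s,T]$.

\begin{theorem}\label{thm:stab}
Let $(f,F)$ and $(g,G)$ satisfy \textbf{(H)}, and let $(f,F)$ satisfy (ii) for some $\kappa,b$. Let $\gamma,L,c\in\cL$, with $L,c\ge0$. Denote by $u$ the entropy solution to~\eqref{eq:u} with values in $J$ and datum $u_o\in\BV$.
\begin{enumerate}
\item Every entropy solution $v$ to~\eqref{eq:v} with values in $J$ satisfies
\begin{multline}\label{eq:local}
\int_{B_T}|u(T)-v(T)|\,dx\le E_\gamma(s,T)\int_{B_s}|u_o-v_o|\,dx\\
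+\int_s^TE_\gamma(t,T)\Big(L_*(t)\tv(u(t))+\int_{B_t}\Phi_\gamma(t,x,u(t,x))\,dx\Big)dt .
\end{multline}
\item Every such $v$ satisfies~\eqref{eq:ST}, provided that there is $V\in\cV(c)$ with
\begin{equation}\label{eq:W}
\Phi_\gamma\le\dv V\qquad\text{and}\qquad|\pt_u(f-g)\pm\pt_uV|\le L(t)\qquad\text{in }\Omega_J .
\end{equation}
\item Conversely, suppose that for all $s\ge0$ and all $u_o,v_o\in\cW(J^\circ)$ with compactly supported difference, \eqref{eq:v} has, for some $T>s$, a weak solution satisfying~\eqref{eq:ST}. Then such a field $V$ exists.
\end{enumerate}
\end{theorem}

Thus~\eqref{eq:W} is necessary and sufficient for~\eqref{eq:ST} whenever~\eqref{eq:v} has local entropy solutions with values in $J$ for these smooth data. It forces $L\ge L_*$. For $(g,G)=(f,F)$ and $c=0$, it reduces to $\pt_uF\le\gamma$.

To compare with earlier bounds, write $H(u)-G(v)$ either as $(H-G)(u)+G(u)-G(v)$ or as $H(u)-H(v)+(H-G)(v)$. This shows that $\Phi_\gamma\le\|(H-G)(t,x,\cdot)\|_{L^\infty(J)}$ as soon as
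\[
\gamma(t)\ge\gamma_*(t)=\min\Big\{\esssup_{\R^N\times J}\pt_uG(t),\ \esssup_{\R^N\times J}\pt_uH(t)\Big\}.
\]
If $s=0$ and $\kappa\ge\kappa_*$, $\gamma\ge\gamma_*$, $L\ge L_*$ are constants, then~\eqref{eq:local} and Corollary~\ref{cor} give
\begin{align*}
\int_{B_T}|u(T)-v(T)|\,dx\le{}& e^{\gamma T}\int_{B_0}|u_o-v_o|\,dx+L\,\frac{e^{\kappa T}-e^{\gamma T}}{\kappa-\gamma}\,\tv(u_o)\\
&+L\int_0^T\frac{e^{\kappa(T-t)}-e^{\gamma(T-t)}}{\kappa-\gamma}\,b_*(t)\,dt\\
&+\int_0^Te^{\gamma(T-t)}\int_{B_t}\big\|\big(F-G-\dv(f-g)\big)(t,x,\cdot)\big\|_{L^\infty(J)}\,dx\,dt,
\end{align*}
with the obvious limit when $\kappa=\gamma$. This has the form of~\cite[Theorem~2.6]{CMR}, without $NW_N$ and with smaller exponents. Indeed, $\gamma_*$ is bounded both by the rate in~\cite{CMR} and by the rate $\|\pt_uF\|_{L^\infty}+\|\pt_u\dv(f-g)\|_{L^\infty}$ of~\cite{LM}, taken over $\Omega_J$. Moreover, $v_o$ need not be in $\BV$, and $(g,G)$ is only subject to \textbf{(H)}.

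\section{Applications}\label{sec:appl}

For fluxes of product type, the criterion is completely explicit.

\begin{proposition}
Let $F=0$ and $f=q(u)\,a(t,x)$, where $q$ is locally Lipschitz and not constant on $J$, and $|a|+|\dv a|\le m(t)$. Then (i)--(iii) hold for some $\kappa,b\in\cL$ if and only if the functions $t\mapsto\|\sym\nabla a(t)\|_{L^\infty}$ and $t\mapsto\tv(\dv a(t))$ belong to $\cL$.
\end{proposition}

\begin{proof}
Here $S=-q(u)\dv a$ and $\pt_uf=q'(u)\,a$. Apply the first two parts of Corollary~\ref{cor}, with $\beta_t=\max_J|q|\;|\nabla\dv a(t)|$.
\end{proof}

The next three examples show what lies beyond~\eqref{eq:CMR}.
\begin{enumerate}
\item \emph{The flux need not be Lipschitz in $x$.} Let $N=2$ and $a(x)=\omega(|x|)(-x_2,x_1)$, where $\omega\in C^\infty(\R_+)$ equals $\log r$ near $0$ and vanishes for large $r$. Then $\dv a=0$, and $\sym\nabla a$ has eigenvalues $\pm r\omega'(r)/2$. For $f=q(u)a(x)$ and $F=0$, estimate~\eqref{eq:TV} holds with $b=0$ and with the best rate $\frac12\|q'\|_{L^\infty(J)}\sup_r|r\omega'(r)|$, although $\kappa_o=+\infty$.

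\item \emph{The dependence of $V$ on $u$ is essential.} Let $N=1$, $f=f(u)$ and $F=\sigma(x-u)$, with $\sigma$ smooth, bounded, Lipschitz and nondecreasing. Then $V=\sigma(x-u)-\inf\sigma$ solves~\eqref{eq:V} with $\kappa=0$, so that $\tv(u(t))\le\tv(u_o)+(t-s)\tv(\sigma)$. If $\sigma'=1$ at all the integers, then $b_*=+\infty$.

\item \emph{The supremum and the integral in $b_*$ cannot be exchanged.} Let $N=1$ and $f=0$. Take $\theta\in C_c^\infty(]3/4,5/4[)$ with $0\le\theta\le\theta(1)=1$. For $j\ge1$, take $\sigma_j\in C_c^\infty(]j,j+1[)$ with $|\sigma_j|\le1$ and $\tv(\sigma_j)=2^j$. The source $F=\sum_j2^{-j}\sigma_j(x)\theta(2^ju)$ is smooth, satisfies \textbf{(H)}, and has $\sup_u\tv(F(\cdot,u))=1$. Let $s=0$ and $u_o=\sum_j2^{-j}\mathbf 1_{]j,j+1[}$. On $]j,j+1[$ the solution is $2^{-j}U(t\sigma_j(x))$, where $U'=\theta(U)$ and $U(0)=1$. Its variation there is at least $t\min_{[-t,t]}U'>0$. Hence $\tv(u(t))=+\infty$ for all $t>0$.
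\end{enumerate}

\section{Proof of Theorem~\ref{thm:tv}}\label{sec:tv}

We regularize a function $h$ by
\[
h_n(t,x,u)=\int h(t+\tau,x+y,u+k)\,\varrho_n(\tau,y,k)\,d\tau\,dy\,dk,
\]
where $\varrho_n$ is a product of standard mollifiers supported in $]0,\frac1n[\,\times B(0,\frac1n)\times\,]-\frac1n,\frac1n[$. The same notation applies to $m,\kappa,b,\gamma,L,c$. If $h$ is Lipschitz in $u$ with a constant in $\cL$, then $h_n(t,x,\cdot)\to h(t,x,\cdot)$ locally uniformly, for a.e. $(t,x)$ and in $L^1_\loc(dt\,dx)$. We denote by $J_n$ the open interval of points at distance more than $1/n$ from $\R\setminus J$.

The first three lemmas serve for sufficiency. Lemma~\ref{lem:lift} and Proposition~\ref{prop:dual} serve for necessity.

\begin{lemma}\label{lem:sym}
Let \textbf{(H)} hold, and let $\xi\cdot(\nabla\pt_uf)\xi\ge-m(t)$ in $\mathcal D'(\Omega_J)$ for all unit $\xi$. Then, with another $m\in\cL$, we have $|\sym\nabla\pt_uf|\le m(t)$ and, for a.e. $(t,x,y,k)$ with $k\in J$,
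\begin{equation}\label{eq:two}
\big|\big(\pt_uf(t,x,k)-\pt_uf(t,y,k)\big)\cdot(x-y)\big|\le m(t)|x-y|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The sum of $\xi\cdot(\nabla\pt_uf)\xi$ over an orthonormal basis is $\pt_u(F-S)$, which is bounded by \textbf{(H)}. Hence each term is also bounded from above, and polarization gives the first claim. For $f_n$, inequality~\eqref{eq:two} follows by integrating along the segment from $y$ to $x$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $V=V(x,u)$ be smooth on $\R^N\times\R$, with $\pt_uV$ bounded and $\dv V\ge0$. Let~\eqref{eq:flux} hold for all $u$ with a constant $b$. Then, for all $w\in\BV\cap L^\infty$,
\[
\int_{\R^N}\dv V(x,w(x))\,dx+\int_\R\int_{\R^N}\pt_uV(x,k)\cdot dD\mathbf 1_{\{w>k\}}\,dk\le b .
\]
For smooth $w$, the second term equals $\int\pt_uV(x,w)\cdot\nabla w\,dx$.
\end{lemma}

\begin{proof}
Let $\phi_R(x)=\phi(|x|/R)$, where $\phi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty[$. For $k_1\le\inf w$, we have $V(x,w)=V(x,k_1)+\int_{k_1}^\infty\pt_uV(x,k)\mathbf 1_{\{w>k\}}dk$. An integration by parts then gives
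\[
\int\phi_R\dv V(x,w)\,dx+\iint\phi_R\,\pt_uV\cdot dD\mathbf 1_{\{w>k\}}\,dk=-\int\nabla\phi_R\cdot V(x,w)\,dx .
\]
By the coarea formula, the left side tends to the quantity in the statement as $R\to\infty$. If $N=1$, the right side is at most $b$, because $0\le V\le b$. If $N\ge2$, there is a constant $k_o$ with $w-k_o\in L^{N/(N-1)}$, see~\cite[Theorem~3.47]{AFP}. The right side is then at most
\[
\int\phi_R\dv V(x,k_o)\,dx+\|\pt_uV\|_{L^\infty}\|\nabla\phi_R\|_{L^N}\|w-k_o\|_{L^{N/(N-1)}(\{|x|\ge R\})}\le b+o(1).\qedhere
\]
\end{proof}

Let $\mu_\lambda(x)=\lambda^{-N}\mu(x/\lambda)$ be a radial mollifier. For any function $h$, write
\[
Q^h(t,x;k,l)=\sign(k-l)\big(h(t,x,k)-h(t,x,l)\big).
\]

\begin{lemma}\label{lem:double}
Let $(f,F)$ and $(g,G)$ satisfy \textbf{(H)}, let~\eqref{eq:two} hold, and let $\gamma\in\cL$. Let $u,v$ be entropy solutions to~\eqref{eq:u}, \eqref{eq:v} with values in $J$. Set $\chi_\lambda(t,\cdot,k)=\mu_\lambda*\mathbf 1_{\{u(t)>k\}}$ and
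\[
A_\lambda(t,x)=\int\mu_\lambda(x-y)\,\Phi_\gamma(t,x,u(t,y))\,dy+\int_J\big|\pt_u(f-g)(t,x,k)\cdot\nabla\chi_\lambda(t,x,k)\big|\,dk .
\]
Suppose that $0\le h_o(t,x)\le m(t)$ and $0\le h_1\in L^1(s,T)$ satisfy, for all test functions $\phi\ge0$,
\begin{equation}\label{eq:A}
\limsup_{\lambda\to0}\iint\phi\,A_\lambda\,dx\,dt\le\iint\phi\,h_o\,dx\,dt+\int h_1(t)\max_x\phi(t,x)\,dt .
\end{equation}
Then
\[
\int_{B_T}|u(T)-v(T)|\,dx\le E_\gamma(s,T)\int_{B_s}|u_o-v_o|\,dx+\int_s^TE_\gamma(t,T)\Big(h_1(t)+\int_{B_t}h_o\,dx\Big)dt .
\]
\end{lemma}

\begin{proof}
Write $u=u(\tau,y)$ and $v=v(t,x)$, and let $\nu_\eta$ be a mollifier on $\R$. Apply the entropy inequality to each solution, with $k$ equal to the value of the other one and with the test function $\phi(t,x)\nu_\eta(t-\tau)\mu_\lambda(x-y)$. The sum is
\begin{multline*}
0\le\iiiint\nu_\eta\Big\{\big(|u-v|\pt_t\phi+Q^g(t,x;u,v)\cdot\nabla\phi\big)\mu_\lambda\\
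+\phi\,\big(Q^g(t,x;u,v)-Q^f(\tau,y;u,v)\big)\cdot\nabla\mu_\lambda+\phi\,\mu_\lambda Z\Big\}\,dx\,dt\,dy\,d\tau,
\end{multline*}
where, since $H=S+\dv g$,
\begin{align*}
Z&=\sign(u-v)\big(F(\tau,y,u)-\dv f(\tau,y,v)-G(t,x,v)+\dv g(t,x,u)\big)\\
&\le\gamma(t)|u-v|+\Phi_\gamma(t,x,u)+\max_J|S(\tau,y,\cdot)-S(t,x,\cdot)|+Q^{\dv f}(\tau,y;u,v).
\end{align*}
Replace $Z$ by this bound. The integrand is now Lipschitz in $(u,v)$, so the continuity of translations in $L^1_\loc$ allows us to let $\eta\to0$, that is, to set $\tau=t$. The term containing $S$ then vanishes as $\lambda\to0$.

Fix $(t,x)$, omit $t$, and set $l=v(x)$. The terms containing $\nabla\mu_\lambda$ and $Q^{\dv f}$ add up to $\phi\int(R_1+R_2)(y,u(y))\,dy$, where
\begin{align*}
R_1(y,k)&=Q^{g-f}(x;k,l)\cdot\nabla\mu_\lambda(x-y),\\
R_2(y,k)&=\big(Q^f(x;k,l)-Q^f(y;k,l)\big)\cdot\nabla\mu_\lambda(x-y)+Q^{\dv f}(y;k,l)\,\mu_\lambda(x-y).
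\end{align*}
Writing $Q^{g-f}$ as the integral of its derivative in $k$, we find
\[
\int R_1(y,u(y))\,dy=\int_J\sign(k-l)\,\pt_u(g-f)(x,k)\cdot\nabla\chi_\lambda(x,k)\,dk,
\]
which is bounded by the second term in $A_\lambda$. Next, an integration by parts shows that $\int R_2(y,k)\,dy=0$ for every fixed $k$. Since $\nabla\mu_\lambda(z)$ is parallel to $z$, \eqref{eq:two} and \textbf{(H)} give
\begin{align*}
\Big|\int R_2(y,u(y))\,dy\Big|&=\Big|\int\big(R_2(y,u(y))-R_2(y,u(x))\big)dy\Big|\\
&\le m(t)\int|u(x-z)-u(x)|\big(|z||\nabla\mu_\lambda(z)|+\mu_\lambda(z)\big)dz .
\end{align*}
The last quantity tends to $0$ in $L^1_\loc(dt\,dx)$. Therefore, with $u,v$ both evaluated at $(t,x)$,
\[
-\iint\big(|u-v|(\pt_t\phi+\gamma\phi)+Q^g(t,x;u,v)\cdot\nabla\phi\big)\,dx\,dt\le\iint\phi\,h_o\,dx\,dt+\int h_1\max_x\phi\,dt .
\]
By approximation, we may take $\phi=E_\gamma(t,T)\,\theta(t)\,\zeta\big(|x-x_o|-R-\int_t^TM\big)$. Here $\theta$ approximates $\mathbf 1_{[s,t_1]}$, and $\zeta$ is a nonincreasing approximation of $\mathbf 1_{]-\infty,0]}$. Since $|Q^g|\le M|u-v|$, the terms containing $\zeta'$ can be dropped. This gives the bound on $B_{t_1}\supseteq B_T$ for a.e. $t_1<T$. Let $t_1\to T$ and use weak lower semicontinuity.
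\end{proof}

For $w\in\cW(I)$, set $\Sigma(w)=\supp\nabla w$. Let $\cW_o(I)$ be the set of $w\in\cW(I)$ for which there is a field
\begin{equation}\label{eq:X}
X\in C_c^\infty(\R^N;\R^N)\quad\text{with}\quad|X|\le1\quad\text{and}\quad X\cdot\nabla w=|\nabla w| .
\end{equation}
If $\psi\ge0$ is positively $1$-homogeneous in $p$, its convex envelope in $p$ is
\begin{equation}\label{eq:hat}
\hat\psi(p)=\inf\Big\{\sum\nolimits_i\psi(p_i)\ \colon\ \sum\nolimits_ip_i=p\Big\},
\end{equation}
the sums being finite.

\begin{lemma}\label{lem:lift}
Let $\Phi\ge0$ be bounded and continuous on $\R^N\times I$. Let $\psi(x,u,p)$ be continuous, and even and positively $1$-homogeneous in $p$. Suppose that, for some constants $b,C$ and all $w\in\cW_o(I)$,
\begin{equation}\label{eq:P}
\int_{\R^N\setminus\Sigma(w)}\Phi(x,w)\,dx\le b+\int_{\R^N}\psi(x,w,\nabla w)\,dx+C\,|\Sigma(w)| .
\end{equation}
Then $\psi\ge0$. Moreover, let $\chi(x,u)$ be smooth, with $\pt_u\chi\le0$ and $\nabla\chi$ compactly supported. Let $\chi$ vanish for $u\ge k_2$ and equal a constant $\bar\chi$ for $u\le k_1$, where $[k_1,k_2]\subset I$. Then
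\begin{equation}\label{eq:lift}
\iint\Phi\,|\pt_u\chi|\,dx\,du\le b\,\bar\chi+\iint\hat\psi(x,u,\nabla\chi)\,dx\,du .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, for every $w\in\cW(I)$,
\begin{equation}\label{eq:P1}
\int\Phi(x,w)\,dx\le b+\int\psi(x,w,\nabla w)\,dx .
\end{equation}
We may assume that $w$ is not constant. By Sard's theorem, its critical values form a compact null set $Z$. Fix a smooth $\eta$ with values in $[0,1]$ and compact support in $[\min w,\max w]\setminus Z$. The set $w^{-1}(\supp\eta)$ is compact, and $\nabla w$ does not vanish on it. Let $\theta_\delta(\min w)=\min w$ and
\[
\theta_\delta'(r)=\eta(r)\sum_{i\in\mathbb Z}\delta\,\nu_{\delta^2}(r-i\delta),
\]
where $\nu_{\delta^2}$ is a mollifier of width $\delta^2$. As $\delta\to0$, we have $\theta_\delta'\,dr\rightharpoonup\eta\,dr$, and $\theta_\delta$ converges uniformly to a primitive $\theta$ of $\eta$.

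For small $\delta$, $w_\delta=\theta_\delta(w)$ belongs to $\cW_o(I)$: take for $X$ the field $\nabla w/|\nabla w|$ times a cutoff. The coarea formula gives $|\Sigma(w_\delta)|=O(\delta)$ and
\[
\int\psi(x,w_\delta,\nabla w_\delta)\,dx=\int\theta_\delta'(r)\int_{\{w=r\}}\psi\Big(x,\theta_\delta(r),\frac{\nabla w}{|\nabla w|}\Big)d\mathcal H^{N-1}dr\ \to\ \int\eta(w)\,\psi(x,\theta(w),\nabla w)\,dx,
\]
because integrals over regular level sets are continuous in $r$. Apply~\eqref{eq:P} to $w_\delta$, let $\delta\to0$, and then let $\eta\to1$ a.e. Fatou's lemma gives~\eqref{eq:P1}.

\emph{Step 2.} Suppose that $\psi(x_o,k,p)<0$. Take $w=k+\eps\zeta(x)\sin(p\cdot x/\eps^2)$, with a bump $\zeta\ge0$ supported near $x_o$. The right side of~\eqref{eq:P1} tends to $-\infty$ as $\eps\to0$, which is impossible. Hence $\psi\ge0$.

\emph{Step 3.} We replace $\psi$ by $\hat\psi$ in~\eqref{eq:P1}. For a continuous integrand of the gradient of a scalar function, the convex envelope is given by~\cite[Chapter~6]{Dac}
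\[
\hat\psi(x,u,p)=\inf_{\phi\in C_c^\infty(B)}\frac1{|B|}\int_B\psi(x,u,p+\nabla\phi(y))\,dy,\qquad B=B(0,1).
\]
Fix $\eps>0$ and a Lebesgue point $x_o$ of $x\mapsto\hat\psi(x,w,\nabla w)$. Choose $\phi$ nearly optimal at $(x_o,w(x_o),\nabla w(x_o))$. For all small $r$, the function $\tilde w=w+r\phi((\cdot-x_o)/r)$ satisfies $|\tilde w-w|\le\eps$ and
\[
\int_{B(x_o,r)}\psi(x,\tilde w,\nabla\tilde w)\,dx\le\int_{B(x_o,r)}\big(\hat\psi(x,w,\nabla w)+\eps\big)dx .
\]
By Vitali's theorem, finitely many disjoint balls of this kind fill a fixed ball containing $\Sigma(w)$, up to measure $\eps$. Perturb $w$ in each of them, apply~\eqref{eq:P1}, and let $\eps\to0$.

\emph{Step 4.} The function $\chi-\eps u$ has a negative derivative in $u$. For $-\eps k_2<r<\bar\chi-\eps k_1$, its level set $r$ is therefore the graph of some $w_r\in\cW(I)$, with $\nabla w_r=\nabla\chi/(\eps-\pt_u\chi)$. Apply Step~3 to $w_r$, integrate in $r$, and change variable from $r$ to $u$. By homogeneity,
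\[
\int_{k_1}^{k_2}\!\!\int\Phi\,(\eps-\pt_u\chi)\,dx\,du\le b\,\big(\bar\chi+\eps(k_2-k_1)\big)+\iint\hat\psi(x,u,\nabla\chi)\,dx\,du .
\]
Letting $\eps\to0$ gives~\eqref{eq:lift}.
\end{proof}

For a measurable family $\beta_t$ of nonnegative measures with $\beta_t(\R^N)\le b(t)$, set
\[
V_\beta(t,x)=\frac1{|\mathbb S^{N-1}|}\int\frac{x-y}{|x-y|^N}\,d\beta_t(y)\ \text{ if }N\ge2,\qquad V_\beta(t,x)=\beta_t(]-\infty,x])\ \text{ if }N=1 .
\]
Then $V_\beta\in\cV(b)$ and $\dv V_\beta(t)=\beta_t$.

\begin{proposition}\label{prop:dual}
Let $b\in\cL$ be nonnegative. Let $\Phi^n$ and $\psi^n$ be continuous functions such that, for each $t>0$, $\Phi^n(t)$, $\psi^n(t)$ and $b_n(t)$ satisfy the assumptions of Lemma~\ref{lem:lift} on $I=J_n$. Suppose that:
\begin{itemize}
\item $\psi^n\le m_n(t)|p|$, and $\psi^n\to\psi$ for a.e. $(t,x,u)$ and all $p$, with $\psi$ continuous in $p$;
\item $\Phi$ is a nonnegative measure with $\int\rho\,d\Phi\le\liminf\int\rho\,\Phi^n$ for all nonnegative $\rho\in C_c(\Omega_J)$.
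\end{itemize}
Then there is $V\in\cV(b)$ with $\Phi\le\dv V$ and $|\pt_uV\cdot p|\le\psi(t,x,u,p)$ for a.e. $(t,x,u)$ and all $p$.
\end{proposition}

\begin{proof}
Let $\cX$ be the space of smooth functions $\chi(t,x,u)$ with the following properties: $\chi$ vanishes for $t$ outside a compact subset of $\R_+$; $\nabla\chi$ has compact support; for some $[k_1,k_2]\subset J^\circ$, $\chi=0$ when $u\ge k_2$, and $\chi=\bar\chi(t)$ when $u\le k_1$.

By~\eqref{eq:hat}, $\limsup\hat\psi^n\le\hat\psi$. Moreover $0\le\hat\psi^n\le m_n|p|$, with $m_n\to m$ in $\cL$. Integrating~\eqref{eq:lift} in time and using Fatou's lemma, we get
\begin{equation}\label{eq:L}
\int(-\pt_u\chi)\,d\Phi\le\int b\,\bar\chi\,dt+\int_{\Omega_J}\hat\psi(\nabla\chi)\qquad\text{for all }\chi\in\cX\text{ with }\pt_u\chi\le0 .
\end{equation}
Let $\mathcal R$ be the space of bounded continuous functions on $\Omega_J$ that vanish for $(t,u)$ outside a compact subset of $\R_+\times J^\circ$. They are $\Phi$-integrable, by~\eqref{eq:L} with $\chi$ independent of $x$. In $\mathcal Z=\mathcal R\times C_c(\Omega_J;\R^N)\times\R$, consider the convex cone and the subspace
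\[
\cK=\Big\{(\rho,q,r)\colon\rho\ge0,\ r\ge\int\hat\psi(q)-\int\rho\,d\Phi\Big\},\qquad
\mathcal Y=\big\{(-\pt_u\chi,\nabla\chi,r)\colon\chi\in\cX,\ r\in\R\big\}.
\]
By~\eqref{eq:L}, the linear form $\ell=r+\int b\bar\chi\,dt$ on $\mathcal Y$ is nonnegative on $\mathcal Y\cap\cK$. Also $\mathcal Y+\cK=\mathcal Z$, since for each $\rho\in\mathcal R$ there is $\chi=\chi(t,u)\in\cX$ with $\pt_u\chi\ge|\rho|$. By M.~Riesz's extension theorem, $\ell$ extends to a linear form $\ell_1(\rho)+\ell_2(q)+r$ on $\mathcal Z$ that is nonnegative on $\cK$. Thus
\[
\ell_1(\rho)\ge\int\rho\,d\Phi\quad\text{for }\rho\ge0,\qquad\quad|\ell_2(q)|\le\int\hat\psi(q)\le\int\psi(q).
\]
The second inequality shows that $\ell_2(q)=\int W\cdot q$, where $|W\cdot p|\le\psi(p)\le m(t)|p|$ a.e. The first shows that, on $C_c(\Omega_J)$, $\ell_1$ is a measure $P\ge\Phi$. On $\mathcal Y$ we have
\begin{equation}\label{eq:id}
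\ell_1(-\pt_u\chi)+\int W\cdot\nabla\chi=\int b\,\bar\chi\,dt\qquad\text{for all }\chi\in\cX .
\end{equation}
Taking $\chi\in C_c^\infty(\Omega_J)$ gives $\pt_uP=\dv W$. Taking $\chi=\chi(t,u)$ gives $\ell_1(\theta)=\iint\theta\,b\,dt\,du$ for all $\theta\in C_c^\infty(\R_+\times J^\circ)$. Since $\ell_1$ is positive, it follows that $\int_{\R^N}P\le b(t)$.

It remains to find $V$ with $\dv V=P$ and $\pt_uV=W$ that satisfies~\eqref{eq:flux}. Let first $N\ge2$. Fix a probability density $\rho_o\in C_c^\infty(J^\circ)$, write the $(t,x)$-marginal of $\rho_o(u)P$ as $\beta_t\,dt$, and set
\[
V(t,x,u)=V_\beta(t,x)+\int\rho_o(k)\int_k^uW(t,x,l)\,dl\,dk .
\]
Then $\pt_uV=W$. The distribution $\dv V-P$ is independent of $u$ and has zero average against $\rho_o$, so it vanishes.

Let now $N=1$. For $\rho\in C_c^\infty(\Omega_J)$, set $\tilde\rho(t,x,u)=\int_x^\infty\rho(t,y,u)\,dy$ and define $\langle V,\rho\rangle=\ell_1(\tilde\rho)$. If $\rho\ge0$, then $0\le\tilde\rho\le\int_\R\rho\,dy$, whence $0\le V\le b(t)$. The definition gives $\pt_xV=P$, and~\eqref{eq:id} with $\chi=\tilde\rho$ gives $\pt_uV=W$.
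\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Clearly (iii) implies (i). In the rest of the proof we use
\[
\psi^n(t,x,u,p)=(\kappa_n-\pt_uF_n)|p|+\frac{p\cdot(\nabla\pt_uf_n)p}{|p|},\qquad\psi^n(t,x,u,0)=0,
\]
and the following identity, valid for smooth $w$ with $p=\nabla w$:
\begin{equation}\label{eq:grad}
\pt_{x_i}\big[F_n(t,x,w)-\Div f_n(t,x,w)\big]=\pt_iS_n+\pt_uF_n\,p_i-(\pt_i\pt_uf_n)\cdot p-\Div(p_i\,\pt_uf_n).
\end{equation}

\emph{(i) implies (ii).} Let $w\in\cW_o(J^\circ)$, let $X$ be as in~\eqref{eq:X}, and set $\zeta=-\dv X$. Let $u$ be the solution given by (i), with datum $w$ at time $s$. We have $\int\zeta\,u(t)\,dx\le\tv(u(t))$, with equality at $t=s$. Hence~\eqref{eq:TV} and the equation give
\[
\int_s^t\!\!\int\big(f(\tau,x,u)\cdot\nabla\zeta+F(\tau,x,u)\zeta\big)dx\,d\tau\le\big(E_\kappa(s,t)-1\big)\tv(w)+\int_s^tE_\kappa(\tau,t)\,b(\tau)\,d\tau .
\]
Divide by $t-s$ and let $t\downarrow s$, using the initial condition and \textbf{(H)}. By Lebesgue's differentiation theorem, for a.e. $s$,
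\begin{equation}\label{eq:gen}
\int\big(f(s,x,w)\cdot\nabla\zeta+F(s,x,w)\zeta\big)dx\le\kappa(s)\tv(w)+b(s).
\end{equation}
This inequality is linear in $(f,F,\kappa,b)$. If $w\in\cW_o(J_n)$, apply it at time $t+\tau$ to $w(\cdot-y)+k$ and $X(\cdot-y)$, and integrate against $\varrho_n(\tau,y,k)$. Then~\eqref{eq:gen} holds for $(f_n,F_n,\kappa_n,b_n)$ at every time $t$.

Now integrate by parts and use~\eqref{eq:grad}. Its last term contributes $\int\sum_ip_i\,\pt_uf_n\cdot\nabla X_i\,dx$, which vanishes because $X=p/|p|$ on the open set where $p\ne0$. We obtain
\[
\int X\cdot\nabla S_n(t,x,w)\,dx\le b_n(t)+\int\psi^n(t,x,w,\nabla w)\,dx .
\]
We may cut $X$ off outside an arbitrarily small neighborhood of $\Sigma(w)$, and add any field $X_1\in C_c^\infty(\R^N\setminus\Sigma(w))$ with $|X_1|\le1$. The supremum over $X_1$ yields~\eqref{eq:P}, with $\Phi=|\nabla S_n(t)|$ and $C=\sup\Phi$.

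Constant functions $w$ give $\int|\nabla S_n(t,x,k)|\,dx\le b_n(t)$, so $\nabla S$ is a measure on $\Omega_J$. By Lemma~\ref{lem:lift} we have $\psi^n\ge0$, so $\xi\cdot(\nabla\pt_uf)\xi\ge\pt_uF-\kappa$. By Lemma~\ref{lem:sym}, $|\sym\nabla\pt_uf|\le m(t)$. Hence $\psi^n\le m_n|p|$, and $\psi^n$ converges a.e. to the same expression without the index $n$. Proposition~\ref{prop:dual}, with $\Phi^n=|\nabla S_n|$ and $\Phi=|\nabla S|$, gives (ii).

\emph{(ii) implies (iii).} Adding the second inequality in~\eqref{eq:V} for $\xi$ and $-\xi$, we see that Lemma~\ref{lem:sym} applies. Let $\pi$ be the projection of $\R$ onto $J$. Replace $f$, $V$ and $F$ by
\[
f(t,x,\pi u),\qquad V(t,x,\pi u),\qquad F(t,x,\pi u)+\kappa(t)(u-\pi u).
\]
Tested in $(t,x)$, condition~\eqref{eq:flux} and the first inequality in~\eqref{eq:V} are continuous in $u$, so they hold at the endpoints of $J$. Consequently \eqref{eq:flux}, \eqref{eq:V} and~\eqref{eq:two} now hold for all real $u$. Moreover \textbf{(H)} still holds, and $|S|\le m(t)(1+|u|)$. The entropy solutions with values in $J$ are unchanged, since for $k\notin J$ condition~\eqref{eq:entropy} is the equation itself.

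Let $u_o\in\BV\cap L^\infty$. Denote by $u^n$ the solution to
\[
\pt_tu^n+\Div f_n(t,x,u^n)=F_n(t,x,u^n)+\tfrac1n\Delta u^n,\qquad u^n(s)=\mu_{1/n}*u_o .
\]
The coefficients have bounded derivatives of all orders for bounded $t$ and $u$, and $S_n$ grows at most linearly in $u$. By classical parabolic theory~\cite[Chapter~V]{LSU}, $u^n$ exists on $[s,T]$ and is smooth, with bounded derivatives. By the maximum principle, $|u^n|\le C$ uniformly in $n$, and
\begin{equation}\label{eq:max}
\inf u_o-\int_s^tm_n\le u^n(t)\le\sup u_o+\int_s^tm_n .
\end{equation}
Set $p=\nabla u^n$. Differentiate the equation using~\eqref{eq:grad}, multiply by $p/\sqrt{|p|^2+\delta^2}$, and let $\delta\to0$. This gives, in the sense of distributions,
\begin{equation}\label{eq:p}
\pt_t|p|+\Div(|p|\,\pt_uf_n)-\tfrac1n\Delta|p|\le\kappa_n|p|-\psi^n(t,x,u^n,p)+|\nabla S_n(t,x,u^n)| .
\end{equation}
The regularized form of~\eqref{eq:V} reads $|\nabla S_n|\le\dv V_n$ and $\psi^n\ge|\pt_uV_n\cdot p|$.

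Because of the convolution in $u$ and of~\eqref{eq:flux}, the function $\sup_{|u|\le C}\dv V_n(t,\cdot,u)$ has integral at most $C_nb_n(t)$. Test~\eqref{eq:p} against $\exp(-\sqrt{1+|x|^2}/R)$, apply Gronwall's lemma and let $R\to\infty$. We find that $p\in L^\infty(s,T;L^1)$ for each fixed $n$. We may thus integrate~\eqref{eq:p} over $[t_1,t_2]\times\R^N$, for any $s\le t_1<t_2\le T$. By Lemma~\ref{lem:flux},
\begin{align*}
\tv(u^n(t_2))-\tv(u^n(t_1))&\le\int_{t_1}^{t_2}\!\!\int\big(\kappa_n|p|+\pt_uV_n(t,x,u^n)\cdot p+\dv V_n(t,x,u^n)\big)dx\,dt\\
&\le\int_{t_1}^{t_2}\big(\kappa_n\tv(u^n(t))+b_n\big)dt .
\end{align*}
Hence $u^n$ satisfies~\eqref{eq:TV} with $\kappa_n$ and $b_n$.

By the equation, $\|\pt_tu^n(t)\|_{W^{-2,\infty}}\le C(1+m_n(t))$, and the $m_n$ are equi-integrable. Together with the $\BV$ bound, this gives a subsequence converging in $C([s,T];L^1_\loc)$ to some $u$. By lower semicontinuity, $u$ satisfies~\eqref{eq:TV}. For $\eta$ smooth and convex, and $q^n=\int_k^u\eta'\,\pt_uf_n$, we have
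\[
\pt_t\eta(u^n)+\Div q^n(t,x,u^n)\le(\dv q^n+\eta'S_n)(t,x,u^n)+\tfrac1n\Delta\eta(u^n).
\]
Since $\pt_uf_n$ and $\pt_u\dv f_n$ converge in $L^1_\loc$, we can let $n\to\infty$. Letting then $\eta'\to\sign(\cdot-k)$ pointwise gives~\eqref{eq:entropy}. So $u$ is an entropy solution of the modified problem. If $u_o$ takes its values in a compact subset of $J^\circ$, then by~\eqref{eq:max} $u$ remains in $J$ for a short time, during which it solves~\eqref{eq:u}.

Finally, let $v$ be any entropy solution with values in $J$ and datum $u_o$. Apply Lemma~\ref{lem:double} to the modified problem, on an interval containing the ranges of $u$ and $v$, with $(g,G)=(f,F)$ and $\gamma\ge\pt_uF$. Then $A_\lambda=0$, and therefore $v=u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first part follows from~\eqref{eq:V}, written for $\pm\xi$, and from Lemma~\ref{lem:sym}. For the second, take $V=V_\beta$. For the third, note that at almost every point the matrix $A=(\kappa-\pt_uF)\mathrm{Id}+\sym\nabla\pt_uf$ has a unit null vector $\xi_o$. By~\eqref{eq:V}, $|\pt_uV\cdot p|\le p\cdot Ap/|p|$. For $p=\xi_o+\eps e$, with $e$ arbitrary, the right side is $O(\eps^2)$, so $\pt_uV=0$. Then $\dv V$ is a majorant of $|\nabla S|$ independent of $u$, and $b\ge b_*$.
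\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

By (ii) and Lemma~\ref{lem:sym}, inequality~\eqref{eq:two} holds, so Lemma~\ref{lem:double} is available. By the coarea formula,
\begin{equation}\label{eq:co}
\int_J\int_{\R^N}|\nabla\chi_\lambda(t,x,k)|\,dx\,dk\le\tv(u(t)).
\end{equation}

\begin{proof}[Proof of part 1]
The first term in $A_\lambda$ converges to $\Phi_\gamma(t,x,u(t,x))$ in $L^1_\loc$. By~\eqref{eq:co}, the integral in $x$ of the second is at most $L_*(t)\tv(u(t))$. Taking these two functions as $h_o$ and $h_1$ in~\eqref{eq:A}, we obtain~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of part 2]
Extend $V$, $\Phi_\gamma$ and $f-g$ to all $u$ by composition with $\pi$, and regularize. By~\eqref{eq:W},
\[
(\Phi_\gamma)_n\le\dv V_n,\qquad|\pt_u(f-g)_n\cdot p|+|\pt_uV_n\cdot p|\le L_n|p| .
\]
Lemma~\ref{lem:flux}, applied to the field $\mu_\lambda*_xV_n(t)$ and to $w=u(t)$, gives
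\[
\iint\mu_\lambda(x-y)\dv V_n(t,x,u(t,y))\,dx\,dy+\iint\pt_uV_n\cdot\nabla\chi_\lambda\,dx\,dk\le c_n(t).
\]
Combining these inequalities with~\eqref{eq:co}, we get
\[
\iint\mu_\lambda(x-y)(\Phi_\gamma)_n(t,x,u(t,y))\,dx\,dy+\iint|\pt_u(f-g)_n\cdot\nabla\chi_\lambda|\,dx\,dk\le c_n(t)+L_n(t)\tv(u(t)).
\]
By Fatou's lemma, $\int A_\lambda(t,x)\,dx\le c(t)+L(t)\tv(u(t))$ for a.e. $t$. Apply Lemma~\ref{lem:double} with $h_o=0$ and $h_1=c+L\tv(u)$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of part 3]
Let $w,z\in\cW(J^\circ)$ and $\zeta\in C_c^\infty(\R^N)$ satisfy
\[
|\zeta|\le1,\qquad\zeta\,(w-z)=|w-z| .
\]
Let $u,v$ be the solutions with data $w,z$ at time $s$. Then $\int\zeta\,(u(t)-v(t))\,dx\le\|u(t)-v(t)\|_{L^1}$, with equality at $t=s$. By~\eqref{eq:TV}, $\limsup_{t\downarrow s}\tv(u(t))\le\tv(w)$. Differentiating~\eqref{eq:ST} as in the proof of~\eqref{eq:gen}, we find, for a.e. $s$,
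\[
\int\Big[\big(f(s,x,w)-g(s,x,z)\big)\cdot\nabla\zeta+\big(F(s,x,w)-G(s,x,z)\big)\zeta\Big]dx\le\gamma\|w-z\|_{L^1}+L\tv(w)+c .
\]
As before, if $w,z\in\cW(J_n)$, averaging over translations gives this inequality for the regularized coefficients at every time. We omit the time variable. We have $\nabla\zeta=0$ wherever $w\ne z$, because $|\zeta|=1$ there. So $g_n(x,z)$ may be replaced by $g_n(x,w)$, and an integration by parts yields
\begin{equation}\label{eq:gen2}
\int\Big[\zeta\big(H_n(x,w)-G_n(x,z)\big)-\gamma_n|w-z|-\zeta\,\pt_u(f_n-g_n)(x,w)\cdot\nabla w\Big]dx\le L_n\tv(w)+c_n .
\end{equation}
Define $\Phi^n$ in the same way as $\Phi_\gamma$, but from $H_n$, $G_n$, $\gamma_n$ and the closure of $J_n$. Set
\[
\psi^n=L_n|p|-|\pt_u(f_n-g_n)\cdot p| .
\]

We now fix $w$ and optimize over $(z,\zeta)$. On $\Sigma(w)$ take $z=w$, and let $\zeta$ be any function in $C_c^\infty(\{\nabla w\ne0\})$ with $|\zeta|\le1$. The supremum of the corresponding part of the integral in~\eqref{eq:gen2} is at least
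\[
\int|\pt_u(f_n-g_n)(x,w)\cdot\nabla w|\,dx-|\Sigma(w)|\sup|H_n-G_n| .
\]
Outside $\Sigma(w)$, the function $w$ is locally constant. Fix $R,\eps>0$. By continuity and Vitali's theorem, finitely many disjoint balls $U_i$ fill $B(0,R)\setminus\Sigma(w)$ up to measure $\eps$, and on each $U_i$ a single pair $(\sigma_i,v_i)$, with $v_i\in J_n$, attains $\Phi^n(x,w)$ up to $\eps$. On $U_i$ take
\[
z=w+\phi_i\,(v_i-w),\qquad\zeta=\sigma_i\tilde\phi_i,
\]
where $\phi_i,\tilde\phi_i\in C_c^\infty(U_i;[0,1])$ and $\tilde\phi_i=1$ on $\supp\phi_i$. Elsewhere take $z=w$ and $\zeta=0$. Let $\phi_i\to\mathbf 1_{U_i}$, then $\eps\to0$, then $R\to\infty$. Inequality~\eqref{eq:gen2} becomes~\eqref{eq:P} for $\Phi^n$, $\psi^n$ and $c_n$.

Finally, $\Phi_\gamma\le\liminf\Phi^n$ a.e., $\psi^n\le L_n|p|$, and $\psi^n\to L|p|-|\pt_u(f-g)\cdot p|$ a.e. Proposition~\ref{prop:dual} provides $V\in\cV(c)$ with $\Phi_\gamma\le\dv V$ and
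\[
|\pt_uV\cdot p|+|\pt_u(f-g)\cdot p|\le L|p|\qquad\text{for all }p .
\]
This is~\eqref{eq:W}.
\end{proof}

\end{document}
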